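\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T^2}
\def\J{{\cal J}(M)}
\def\F{{\cal F}}
\def\D{{\cal D}}
\def\rot{\mathop{\rm rot}}
\def\Real{\mathop{\rm Re}}
\def\proof{\noindent{\em Proof: }}
\def\QED{\hfill\fbox{$\scriptstyle QED$}}

\begin{document}
\title{{\bf DEFORMATIONS OF JACOBI STRUCTURES AND CONTACT GROUPOIDS IN DIMENSION THREE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Regular Jacobi structures on a closed oriented 3-manifold are classified up to deformation: two of them are joined by a path of Jacobi structures with nowhere vanishing 2-vector if and only if their plane fields are homotopic. This applies at once to tight contact, overtwisted contact and regular Poisson structures. In the absence of spherical leaves, the path integrates to a family of contact groupoids.}
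\end{abstract}

\section{Introduction}

A Jacobi structure on a manifold $M$ consists of a 2-vector $\Lambda$ and a vector field $E$ which define a local Lie bracket on the functions of $M$ \cite{Ki,Li}. Poisson structures and contact forms are the two basic examples. The same unification takes place at the global level. The Jacobi groupoids of Iglesias-Ponte and Marrero \cite{IM} contain both Poisson and contact groupoids, and Crainic and Zhu \cite{CZ} determined when a Jacobi manifold is the base of a contact groupoid. One may therefore ask whether the two basic examples can be deformed into one another inside this common framework, and which of their invariants survive. Since $(t\Lambda,tE)$ is a Jacobi structure for all $t$, the question is only meaningful if the rank of $\Lambda$ is kept fixed.

Suppose that $M$ is closed, oriented and three-dimensional. A nowhere vanishing 2-vector then determines a plane field. By Gray's theorem, a deformation of contact structures is an isotopy. Overtwisted structures are classified by the homotopy class of the plane field \cite{El}, while tight ones, whose existence goes back to Bennequin \cite{Be}, cannot be deformed to them. Nowhere vanishing Poisson structures correspond to foliations. Every plane field is homotopic to a foliation \cite{Wo}, and Eynard-Bontemps \cite{EB} proved that homotopic foliations lie in the same connected component of the space of foliations. In her work, the obstacle to finding a path is the holonomy of the torus leaves, which involves arbitrary pairs of commuting diffeomorphisms of an interval.

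On the other hand, Eliashberg and Thurston \cite{ET} interpolated between foliations and contact structures by means of confoliations, that is, kernels of 1-forms with $\omega\wedge d\omega\geq 0$. They showed that overtwisted structures can be reached through confoliations (see also \cite{Mo}), and Etnyre \cite{Et} proved that every contact structure is a deformation of a foliation. These results do not answer our question, because a confoliation seldom comes from a Jacobi structure. For the latter, the set where the contact condition fails must be a union of integral surfaces, and the rate at which it fails is constrained (see Lemma \ref{criterion}). The global results on Jacobi structures closest to ours concern regular structures on open manifolds \cite{DM}, foliations with locally conformal symplectic leaves \cite{BM} and $b$-contact structures \cite{CO}.

The aim of this paper is to answer the question in dimension three. Denote by $\J$ the space of Jacobi structures on $M$ whose 2-vector vanishes nowhere. Such a structure is regular if all its leaves have the same dimension. Our first result shows that the rigidity of contact structures disappears in $\J$, also with parameters.

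$\bullet$ {\it A family of positive contact structures parametrized by a sphere is null-homotopic in $\J$ if and only if it is null-homotopic as a family of plane fields (see Theorem \ref{families}).}

Next, we connect an arbitrary foliation with a contact structure. The main step is an explicit path of Jacobi structures which removes the holonomy of a foliated thickened torus, however degenerate this holonomy may be (Proposition \ref{stack}). This leads to the main result of the paper.

$\bullet$ {\it Two regular elements of $\J$ are joined by a smooth path in $\J$ if and only if their oriented plane fields are homotopic (see Theorem \ref{main}).}

No assumption is made on the sign or the tightness of the contact structures, or on the leaves of the foliations. Finally, we integrate the path.

$\bullet$ {\it If neither structure has a spherical leaf, the path can be chosen so that it integrates to a Lie groupoid over $M\times\R$ whose slices are the contact groupoids of the intermediate structures (see Theorem \ref{groupoids}).}

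Two devices in the proofs are borrowed from \cite{ET}: rotating a plane field in a thickened torus, and transporting positivity along leaves. What is new is that the whole deformation can be made to satisfy the Jacobi identity. The results are limited to dimension three and to regular end points. We do not know whether every element of $\J$ can be deformed to a regular one, nor whether an analogous classification holds in higher dimensions.

The contents are as follows. In Section 2, we describe three-dimensional Jacobi structures by 1-forms and collect some facts on foliations. Contact structures are treated in Section 3 and Poisson structures in Section 4. In Section 5, we prove the classification, integrate the deformations and give some examples.

{\bf Notation:} All objects are $C^\infty$, and plane fields and foliations are cooriented. From now on, $M$ is a closed connected oriented 3-manifold with a positive volume form $\mu$. We write $\T=\R^2/\Z^2$, and a prime denotes the derivative with respect to the variable $z$. A function is flat on a set if it vanishes there together with all its derivatives.

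\section{Jacobi structures, plane fields and foliations}

\subsection{Jacobi structures in dimension three}

A pair $(\Lambda,E)$ is a {\em Jacobi structure} if
$$\{f_1,f_2\}=\Lambda(df_1,df_2)+f_1E(f_2)-f_2E(f_1)$$
is a Lie bracket or, equivalently, if $[\Lambda,\Lambda]=2E\wedge\Lambda$ and $[E,\Lambda]=0$. The image of $\Lambda$ and the vector field $E$ span an integrable singular distribution. Its leaves are contact or locally conformal symplectic manifolds \cite{DLM,Ki}.

\begin{definition}
Two elements of $\J$ are {\em deformation equivalent} if they are joined by a smooth path in $\J$.
\end{definition}

Nowhere vanishing 2-vectors $\Lambda$ correspond to nowhere vanishing 1-forms $\omega$ by $\omega(X)=\mu(\Lambda\wedge X)$, and the image of $\Lambda$ is the plane field $\ker\omega$. We define the function $g$ by
$$\omega\wedge d\omega=g\,\mu .$$
We will write $\equiv$ for the equality of 1-forms modulo $\omega$. For a related description of Jacobi structures on $\R^3$, see \cite{LL}.

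\begin{lemma}\label{criterion}
The pair $(\Lambda,E)$ is a Jacobi structure if and only if
\begin{equation}\label{E}
i(E)\mu=d\omega+\omega\wedge\eta
\end{equation}
for a 1-form $\eta$ such that:
\begin{itemize}
\item[{\it i)}] $\eta\equiv d\log|g|$ on the set $\{g\neq0\}$;
\item[{\it ii)}] $\omega\wedge d\eta=0$ on the interior of the set $\{g=0\}$.
\end{itemize}
In this case, $\omega(E)=g$.
\end{lemma}

\proof In terms of $\omega$, the two structure equations are
$$\omega\wedge d\omega=\omega(E)\mu,\qquad {\cal L}_E\,\omega=({\rm div}\,E)\,\omega .$$
(The normalization can be checked on $\Lambda=(\partial_x+y\partial_z)\wedge\partial_y$, $E=\partial_z$, for which $\omega=dz-y\,dx$.) Since $\omega(E)\mu=\omega\wedge i(E)\mu$, the first equation holds if and only if (\ref{E}) holds for some $\eta$. From (\ref{E}), we obtain that
$$i(E)d\omega=-g\eta+\eta(E)\omega,\qquad \eta(E)\mu=\eta\wedge d\omega,\qquad ({\rm div}\,E)\mu=\eta\wedge d\omega-\omega\wedge d\eta.$$
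Thus, the second equation becomes
\begin{equation}\label{closed}
dg-g\eta+h\,\omega=0,\qquad\mbox{where } h\mu=\omega\wedge d\eta .
\end{equation}
It implies {\it i)} and {\it ii)}. Conversely, if $\eta=d\log|g|+f\omega$ on $\{g\neq0\}$, then $h=fg$ and (\ref{closed}) holds on this set. On the interior of $\{g=0\}$, equation (\ref{closed}) is {\it ii)}. The union of the two sets is dense. \QED

So, the components of $\{g\neq0\}$ are open contact leaves, and $\{g=0\}$ is a union of two-dimensional leaves. A {\em regular} element of $\J$ has either a contact form $\omega$, which is positive or negative according to the sign of $g$, or an integrable form $\omega$.

\begin{remark}
{\rm The form $dz+x^3dy$ defines a confoliation of $\R^3$ which comes from no Jacobi structure, since $d\log|g|=2\,dx/x$ has no smooth extension modulo $\omega$.}
\end{remark}

\begin{definition}
A 1-form $\eta$ is {\em admissible} for $\omega$ if it satisfies (\ref{closed}). A path $\omega_s$ of nowhere vanishing 1-forms is {\em admissible} if there is a smooth path $\eta_s$ with $\eta_s$ admissible for $\omega_s$. We write $\omega_0\sim\omega_1$ if $\omega_0$ and $\omega_1$ are joined by a finite concatenation of admissible paths.
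\end{definition}

Only the class of $\eta$ modulo $\omega$ matters. The following properties will be used without further mention.
\begin{itemize}
\item The admissible forms for a given $\omega$ form a convex set. Hence, if $\omega_0\sim\omega_1$, any two Jacobi structures with 1-forms $\omega_0$ and $\omega_1$ are deformation equivalent.
\item Multiplying $\omega$ by a positive function, or $\mu$ by a nowhere vanishing one, changes $\eta$ by an exact form. Hence, we are free to rescale $\omega$ and $\mu$ in order to match local models.
\item A path of contact forms is admissible, with $\eta_s=d\log|g_s|$. A path of integrable forms is admissible, with $d\omega_s=\eta_s\wedge\omega_s$, and this choice gives Poisson structures.
\item Equation (\ref{closed}) is preserved under limits. Thus, for a smooth path $(\omega_s,\eta_s)$, it is enough to check it for $s>0$.
\end{itemize}

\subsection{Jacobi structures on thickened tori}

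On $\T\times I$, with $I$ an interval, we use coordinates $(x,y,z)$ and the volume form $\mu=dz\wedge dy\wedge dx$. We identify a 1-form $A=A_1dx+A_2dy$ with the complex function $A_1+iA_2$, and we put
$$[A,B]=A_1B_2-A_2B_1,\qquad \rot A=\partial_xA_2-\partial_yA_1 .$$
A direct computation shows that, for $\omega=c(z)dz+A$,
\begin{equation}\label{g}
g=[A,A']-c\,\rot A .
\end{equation}

\begin{lemma}\label{model}
Let $a:I\to\mathbb C$ satisfy $[a,a']=k|a|^2$, with $k$ smooth. Suppose that $\omega=dz+\zeta a$, with $\zeta:\T\times I\to\mathbb C$ smooth, and that $g=|a|^2G$ with $G$ smooth and positive. Then
\begin{equation}\label{eta}
\eta=d\log G-2\zeta\,(a'-ika)
\end{equation}
is admissible for $\omega$. The same form is admissible if $g$ is a positive constant multiple of $|a|^2G$.
\end{lemma}

\proof Where $a\neq0$, we have $a'/a=(\log|a|)'+ik$ and $dz\equiv-\zeta a$. Therefore,
$$d\log|a|^2\equiv-2\zeta a\,(\log|a|)'=-2\zeta(a'-ika).$$
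On the interior of $\{a=0\}$, the form (\ref{eta}) is exact. Now apply Lemma \ref{criterion}. \QED

\begin{corollary}\label{toric}
Let $\omega_s$ be a path of forms on $M$ which are contact outside a fixed compact subset of a finite disjoint union of open thickened tori. Suppose that, in each of these,
$$\omega_s=dz+\rho_s(z)e^{i\varphi_s(z)},\qquad\mbox{with }\rho_s\mbox{ real and }\varphi_s'>0 .$$
Then the path is admissible.
\end{corollary}

\proof We have $g_s=\rho_s^2\varphi_s'$. Use Lemma \ref{model} with $a=\rho_s$, $k=0$ and $G=\varphi_s'$. Where $g_s\neq0$, the resulting form agrees with $d\log|g_s|$ modulo $\omega_s$, so the two can be glued. \QED

\subsection{Foliations}

Let $\F$ be a foliation of $M$. A {\em stack} is either a torus leaf or an embedded $\T\times[0,1]$, bounded by two leaves, on which $\F$ is transverse to the intervals. We will need the following classical results of Novikov, Haefliger, Thurston, Kopell and Szekeres (see \cite{Ko,No,Sz}, and \cite{Bo,EB} for accounts of the theory of stacks).

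\begin{proposition}\label{classical}
\begin{itemize}
\item[{\it i)}] The leaves of $\F$ which meet no closed transversal are tori, and they lie in finitely many pairwise disjoint stacks. These can be chosen so that their boundary leaves meet no closed transversal and are not accumulated by closed leaves from the outer side.
\item[{\it ii)}] On the outer side of such a boundary leaf, the holonomy group is nontrivial and consists of time maps of a single vector field, which is smooth and nowhere zero on a small transversal $(0,\varepsilon)$.
\item[{\it iii)}] Let $f_1,f_2$ be commuting increasing diffeomorphisms of $[0,1]$. On each component of the complement of their common fixed points, each $f_j$ is the identity or has no fixed point.
\end{itemize}
\end{proposition}

A {\em linear region} of $\F$ is an embedded $\T\times[0,1]$ on which $\F$ is defined, with its coorientation, by $dz+u$, where $u\neq0$ is a constant 1-form on $\T$.

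\begin{lemma}\label{linear}
There are finitely many pairwise disjoint linear regions such that every leaf outside the stacks meets the interior of one of them. Two of them lie next to each stack, one on each side, and bound with it a thickened torus on which $\F$ is transverse to the intervals. The remaining ones are disjoint from these thickened tori.
\end{lemma}

\proof Extend the projection of each stack onto $\T$ to a neighborhood, with fibers transverse to $\F$. Let $\tau$ be the time coordinate of the vector field in Proposition \ref{classical} {\it ii)}. An outer collar of the stack is the quotient of a domain of $\R^2\times\R$, foliated by $d\tau$, by the maps $(p,\tau)\mapsto(p-n,\tau+u\cdot n)$, $n\in\Z^2$, where $u\neq 0$. The function $z=\tau+u\cdot p$ descends to the quotient and $d\tau=dz-u$. After adjusting signs, we obtain linear regions arbitrarily close to the stack, and all the leaves of the collar cross them.

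The leaves which meet neither a stack nor an open collar form a compact set. Hence, finitely many disjoint embedded closed transversals meet all of them. These transversals avoid the stacks, since they cannot cross their boundaries. Each has a tubular neighborhood $S^1\times D^2$ foliated by $dt$, with $t\in S^1$. If $(z,y)$ are polar coordinates on $D^2$ and $x=t-z$, then $dt=dz+dx$. So, an interval of radii gives a linear region. Finally, choose the tubes thin and the regions in the collars close enough to the stacks. \QED

\section{Deformations of contact structures}

We first realize the full Lutz twist by Jacobi structures.

\begin{proposition}\label{lutz}
Let $\omega$ be a positive contact form and $B$ be a ball in $M$. Then $\omega$ is joined to an overtwisted positive contact form by a path of Jacobi structures which is constant outside $B$ and depends only on $\omega_{|B}$. The path is contact except at one instant.
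\end{proposition}

\proof Choose a transverse knot in $B$. After rescaling, it has a neighborhood $S^1\times D^2$ on which $\omega=dx+z^2dy$, with $x\in S^1$ and $(z,y)$ polar coordinates (see \cite{Ge}). Write $1+iz^2=\rho e^{i\varphi}$, so that $\rho>0$ and $\varphi'>0$ for $z>0$.

Let $c(z)$ be a function supported in a small interval of positive radii and equal to $1$ on an open subinterval $I$. By (\ref{g}), adding multiples of $c\,dz$ preserves the contact condition. We may therefore suppose that $\omega=dz+\rho e^{i\varphi}$ on $\T\times I$.

Choose $\rho_0\geq0$ which equals $\rho$ outside a compact subset of $I$ and vanishes on an interval $[z_-,z_+]$. Choose also a nondecreasing function $b$ with $b=0$ for $z\leq z_-$ and $b=1$ for $z\geq z_+$, and put $\tilde\varphi=\varphi+2\pi b$. Then $\tilde\varphi'>0$ and
$$\rho_0e^{i\varphi}=\rho_0e^{i\tilde\varphi}.$$
Deform $\rho$ linearly to $\rho_0$ using the angle $\varphi$, and then deform $\rho_0$ linearly back to $\rho$ using the angle $\tilde\varphi$. By Corollary \ref{toric}, both paths are admissible. At the junction, the two forms (\ref{eta}) agree modulo $\omega$, so they define the same Jacobi structure. All the other forms of the path are contact.

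Finally, remove the term $c\,dz$. We obtain the contact form $\rho e^{i\tilde\varphi}$, and a meridian disc whose radius satisfies $\tilde\varphi(z)=\pi$ is an overtwisted disc. \QED

We will use Eliashberg's theorem \cite{El} in the following form. Fix the germ of a positive contact structure along an overtwisted disc in $M$. Then the inclusion of the positive contact structures with this germ into the plane fields with this germ is a weak homotopy equivalence.

\begin{theorem}\label{families}
A family of positive contact forms parametrized by $S^j$, $j\geq0$, is null-homotopic in $\J$ if and only if the family of its kernels is null-homotopic in the space of plane fields. In particular, two positive contact forms with homotopic kernels are deformation equivalent.
\end{theorem}

\proof The condition is clearly necessary. Conversely, suppose that the family of kernels is null-homotopic, and fix $p\in M$. Evaluation at $p$ makes both the space of contact structures and the space of plane fields fibrations over the sphere of planes in $T_pM$, because the diffeomorphisms supported near $p$ act transitively on this sphere, with local sections.

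Project the null-homotopy to the sphere and lift it to the contact structures. This deforms our family to one with a fixed plane at $p$, which is null-homotopic among the plane fields with that value at $p$. By the Darboux theorem with parameters, we may further suppose that all the contact forms coincide on a small ball $B$ around $p$. After shrinking $B$, we may suppose that the null-homotopy is constant on $B$.

Now apply the path of Proposition \ref{lutz} in $B$ to all the members of the family simultaneously. This is a homotopy in $\J$. The final contact structures share an overtwisted disc in $B$, and they are null-homotopic as plane fields relative to $B$. By Eliashberg's theorem, they are null-homotopic through contact structures. \QED

\section{Deformations of regular Poisson structures}

\subsection{Foliated thickened tori}

Consider a foliation of $\T\times[0,1]$ which is transverse to the intervals and is the product foliation near the boundary. It is the suspension of two commuting diffeomorphisms $f_1,f_2$ of $[0,1]$ which are the identity near the end points. We put
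$$a_j(z)=z-f_j(z),\qquad a=a_1+ia_2 .$$
The zeros of $a$ correspond to the closed leaves, and they may form a complicated closed set. Let $K$ be the set of points at which $a$ is flat. The other zeros of $a$ are isolated and of finite order. The next lemma shows that commutativity controls the direction of $a$ near $K$.

\begin{lemma}\label{division}
\begin{itemize}
\item[{\it i)}] If the functions $c_{jl}$ are flat on $\T\times K$, then $\sum c_{jl}a_ja_l/|a|^2$ has a smooth extension which is flat on $\T\times K$.
\item[{\it ii)}] $[a,a']=k|a|^2$, where $k$ is smooth and flat on $K$.
\end{itemize}
\end{lemma}

\proof The relation $f_1f_2=f_2f_1$ reads
$$a_1(z)-a_1(z-a_2(z))=a_2(z)-a_2(z-a_1(z)).$$
Using Taylor's formula, we deduce that
\begin{equation}\label{wronskian}
[a,a']=b_2a_1^2-b_1a_2^2,
\end{equation}
where $b_1(z)=\int_0^1(1-t)\,a_1''(z-ta_2(z))\,dt$ and $b_2$ is defined symmetrically. Both functions are flat on $K$.

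The function $v=a/\bar a$ extends smoothly across the zeros of finite order. So, it is smooth on the complement of $K$, where $|v|=1$. The quotients $a_ja_l/|a|^2$ are real affine functions of $v$. From (\ref{wronskian}), it follows that
$$v'=2i\,\frac{[a,a']}{|a|^2}\,v=i\Big(b_2(1+\Real v)-b_1(1-\Real v)\Big)v .$$
By induction, every derivative of $v$ is bounded on the complement of $K$. The product of such a function with a function which is flat on $K$, extended by zero, is smooth and flat on $K$. This proves {\it i)}, and {\it ii)} follows from {\it i)} and (\ref{wronskian}). \QED

\begin{lemma}\label{gauge}
After a change of the coordinate $z$ which is trivial near the boundary, the foliation is defined by $dz+q\,a(z)$. Here, $q:\T\times[0,1]\to\mathbb C$ is smooth, $\Real q>0$ and $q=1$ near the boundary.
\end{lemma}

\proof The suspension is the quotient of $\R^2\times[0,1]$, foliated by $dw$, by the maps $(p,w)\mapsto(p-n,f^n(w))$, where $n\in\Z^2$ and $f^n=f_1^{n_1}f_2^{n_2}$. Choose a compactly supported function $\kappa\geq0$ on $\R$ whose integer translates add up to $1$, and put $\chi(x)=\int_x^{x+1}\kappa$. The translates of $\chi$ also add up to $1$. Define
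$$z(x,y,w)=\sum_{n\in\Z^2}\chi(x-n_1)\chi(y-n_2)f^n(w).$$
This function descends to the quotient and satisfies $\partial_wz>0$. Moreover, $z=w$ whenever $a(w)=0$, and $z$ and $w$ otherwise lie in the same component of $\{a\neq0\}$. Thus, $(x,y,z)$ are coordinates. Since $\chi'(x)=\kappa(x+1)-\kappa(x)$,
$$\partial_xz=\sum_n\kappa(x-n_1)\chi(y-n_2)\Big(f^n(f_1(w))-f^n(w)\Big)=-m_1\,a_1(w).$$
Here, $m_1$ is a weighted mean of values of the derivatives of the $f^n$. It is smooth and positive, and $m_1-1$ is flat on $K$. In the same way, $\partial_yz=-m_2a_2(w)$. Hence, the foliation is defined by $dz+A$, where
$$A=m_1a_1(w)+i\,m_2a_2(w).$$
We put $q=A/a(z)$ on the set $\{a(z)\neq0\}$, and we distinguish three cases.

{\it First case.} Suppose that $a(z)\neq0$. By Proposition \ref{classical} {\it iii)}, $a_j(w)$ and $a_j(z)$ have the same sign or are both zero. Therefore,
$$|a(z)|^2\Real q=m_1a_1(w)a_1(z)+m_2a_2(w)a_2(z)>0 .$$

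{\it Second case.} Near a zero $z_0$ of finite order $e$, write $a(z)=(z-z_0)^e\tilde a(z)$ with $\tilde a(z_0)\neq0$. We also have $w-z_0=\ell\,(z-z_0)$, with $\ell$ smooth and positive. Then
$$q=\ell^e\,\frac{m_1\tilde a_1(w)+i\,m_2\tilde a_2(w)}{\tilde a(z)}$$
is smooth, and its real part is positive at $z=w=z_0$.

{\it Third case.} Consider a point over $K$. Each function $f^n(w)-w$ is a combination of $a_1(w)$ and $a_2(w)$ with smooth coefficients, and so is $z-w$. Furthermore,
$$a_j(z)-a_j(w)=(z-w)\int_0^1a_j'(w+t(z-w))\,dt,$$
and the integral is flat on $K$. Thus, as real vectors, $a(z)=({\rm Id}+\Phi)a(w)$, where the matrix $\Phi$ is flat on $K$. Inverting this relation near $K$, we obtain that $A-a(z)=\Psi a(z)$ with $\Psi$ flat on $K$. By Lemma \ref{division}, the function $q-1=(A-a)\bar a/|a|^2$ extends smoothly by zero over $K$. \QED

Now, we will remove the holonomy.

\begin{proposition}\label{stack}
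The form $dz+qa$ is joined to $dz$ by a concatenation of admissible paths. Near the boundary, $\omega=dz$ and $\eta\equiv0$ throughout.
\end{proposition}

\proof For a complex function $\zeta$, put $H(\zeta)=[\zeta,\zeta']+k|\zeta|^2$, with $k$ as in Lemma \ref{division}. Then
$$[\zeta a,(\zeta a)']=|a|^2H(\zeta).$$
Since $dz+qa$ is integrable, (\ref{g}) gives $\rot(qa)=|a|^2H(q)$. Suppose now that $\zeta-tq$ depends only on $z$, for a constant $t$. Then $\rot(\zeta a)=t\rot(qa)$, and the form $dz+\zeta a$ has
\begin{equation}\label{G}
g=|a|^2G,\qquad G=H(\zeta)-tH(q).
\end{equation}
By Lemma \ref{model}, it suffices to keep the smooth function $G$ positive.

Put $q_t=tq+1-t$, for $t\in[0,1]$. These functions take their values in a compact subset of the right half-plane. So, there are $R,\delta>0$ such that $|R-q_t|\leq R-\delta$ everywhere. For a constant $C>0$ to be chosen below and $s\in[0,1]$, define
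$$\zeta_{s,t}=q_t+R\,(e^{i\varphi_s}-1),\qquad \varphi_s(z)=s\,e^{Cz}.$$
The corresponding function (\ref{G}) is
\begin{equation}\label{Gst}
G_{s,t}=R\,\varphi_s'\Big(R+\Real\big((\bar q_t-R)e^{i\varphi_s}\big)\Big)+\Xi,\qquad
\Xi=t[\zeta_{s,t},q']+k|\zeta_{s,t}|^2-tH(q).
\end{equation}
The first summand is at least $R\delta\varphi_s'=R\delta C\varphi_s$.

Regard $\Xi$ as a function of $(x,y,z,t)$ and of an independent angle $\varphi$. It is smooth and periodic in $\varphi$, it does not involve $C$, and it vanishes when $t=1$ and $\varphi=0$. Hence, there is a constant $C_0$, independent of $C$, such that $|\Xi|\leq C_0$ everywhere and
$$\Xi=\varphi\,\Xi_1\quad\mbox{for }t=1,\qquad\mbox{with }\Xi_1\mbox{ smooth and }|\Xi_1|\leq C_0 .$$
Fix $C>C_0/(R\delta)$. The deformation has three steps.

First, take $t=1$ and let $s$ increase from $0$ to $1$. We start at $\zeta_{0,1}=q$. By (\ref{Gst}), the function $G_{s,1}/s$ is smooth up to $s=0$ and is at least $e^{Cz}(R\delta C-C_0)>0$. Formula (\ref{eta}), with $G=G_{s,1}/s$, shows that this path is admissible.

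Next, take $s=1$ and let $t$ decrease from $1$ to $0$. Since $\varphi_1\geq1$, we have $G_{1,t}\geq R\delta C-C_0>0$. So, this path is admissible as well.

Finally, $\zeta_{1,0}$ depends only on $z$. For $\tau\in[0,1]$, the form $dz+\tau\zeta_{1,0}a$ has $g=\tau^2|a|^2G_{1,0}$. Using (\ref{eta}) with $G=G_{1,0}$, we obtain an admissible path which ends at $dz$ for $\tau=0$.

Near the boundary, $a=0$, $k=0$ and $q=1$. There, the form is $dz$ and the functions $G$ depend only on $z$, so that $\eta\equiv0$. \QED

\subsection{From Poisson structures to contact structures}

\begin{theorem}\label{poisson}
For every nowhere vanishing integrable 1-form $\omega$ on $M$, there is a positive contact form $\omega_+$ such that $\omega\sim\omega_+$.
\end{theorem}

\proof We proceed in three steps.

{\it First step: creation of blocks.} Choose linear regions as in Lemma \ref{linear}. Let $r:[0,1]\to[0,1]$ be equal to $1$ near the end points and vanish exactly on $[1/3,2/3]$. In each linear region, deform $dz+u$ linearly to $dz+r(z)u$. By (\ref{g}), this is a path of integrable forms.

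Each stack now lies in a thickened torus bounded by the middle levels of its two linear regions, and the foliation is a product near this boundary. Apply Proposition \ref{stack} to it. Outside, we keep the Poisson structure, whose form $\eta$ is also $\equiv0$ near these boundaries. So, the resulting path on $M$ is admissible.

We arrive at an integrable form, still denoted by $\omega$, and finitely many disjoint {\em blocks} $\T\times[z_0,z_1]$ in which
$$\omega=dz+a(z).$$
Here, $a$ vanishes exactly on an interval $[z_-,z_+]\subset(z_0,z_1)$ with $z_-<z_+$. On each side of it, $a$ is a nonnegative function times a constant, so that $[a,a']=0$. We call $\T\times[z_-,z_+]$ the {\em core} of the block. The cores are unions of leaves.

The foliation has not changed outside the blocks or near their boundaries, and it is transverse to these boundaries. By Lemma \ref{linear}, every point which is not interior to a block can therefore be joined, along its leaf, to the interior of a block.

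{\it Second step: the contact condition outside the cores.} For a 1-form $\lambda$, define $\D\lambda$ by
$$\omega\wedge d\lambda+\lambda\wedge d\omega=(\D\lambda)\,\mu .$$
Let $p$ be a point which is not interior to a block. Join it by an embedded arc in its leaf to a point $p'$ interior to a block. Thicken the arc to a foliation chart $D\times(-\varepsilon,\varepsilon)$, disjoint from the cores, in which $D$ is a disc and $\omega=h\,dw$ with $h>0$. Take a small disc $D'\subset D$ around $p'$ such that $D'\times(-\varepsilon,\varepsilon)$ is interior to the block, shrinking $\varepsilon$ if necessary.

There is a compactly supported 2-form on $D$, of integral zero, which is nonnegative outside $D'$ and positive at $p$. It is equal to $d\nu$ with $\nu$ compactly supported. If $b\geq0$ is a bump function with $b(0)>0$, the form $\lambda_p=h\,b(w)\,\nu$ satisfies
$$(\D\lambda_p)\,\mu=h^2b\;dw\wedge d\nu .$$
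Thus, $\D\lambda_p$ is positive at $p$ and nonnegative outside the interiors of the blocks. By compactness, a finite sum $\lambda_1$ of such forms has $\D\lambda_1>0$ outside these interiors. Hence, for some $\varepsilon_0>0$, the same inequality holds for $z\leq z_0+\varepsilon_0$ and for $z\geq z_1-\varepsilon_0$ in each block. Note that $\lambda_1$ vanishes near the cores.

In each block, choose a real function $f(z)$ which vanishes near $z_0$ and $z_1$, has $f'\geq0$ outside $[z_-,z_+]$, and has $f'>0$ on $[z_0+\varepsilon_0,z_-]\cup[z_+,z_1-\varepsilon_0]$. This is possible because $f$ may decrease in the middle of the core. Let $\lambda_2=i f a$ in the blocks and $\lambda_2=0$ elsewhere. From (\ref{g}),
$$\D\lambda_2=[a,(ifa)']+[ifa,a']=f'|a|^2 .$$
Therefore, if $C$ is large, the form $\lambda=\lambda_1+C\lambda_2$ satisfies $\D\lambda>0$ outside the cores.

Put $\omega_s=\omega+s\lambda$. Then
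$$g_s=s\,\gamma_s,\qquad \gamma_s=\D\lambda+s\,\frac{\lambda\wedge d\lambda}{\mu}.$$
Near the cores, $\omega_s=dz+(1+isCf)a$ and $\gamma_s=Cf'|a|^2$ for all $s$. By compactness of the remaining part of $M$, there is $s_0>0$ such that $\gamma_s>0$ outside the cores for all $s\in[0,s_0]$.

Outside the cores, put $\eta_s=d\log\gamma_s$. Near a core, use (\ref{eta}) with $k=0$, $\zeta=1+isCf$ and any positive function $G(z)$ which equals $Cf'$ outside the core and near its ends. The two definitions agree modulo $\omega_s$ and are smooth in $s\in[0,s_0]$. So, the path $\omega_s$ is admissible.

{\it Third step: removal of the cores.} Near a core, we can write
$$\omega_{s_0}=dz+\rho(z)e^{i\varphi(z)},$$
where $\rho\geq0$ is smooth and vanishes exactly on $[z_-,z_+]$. On each side, $\varphi$ is a constant plus $\arctan(s_0Cf)$, so $\varphi'>0$ near $z_-$ and $z_+$. After adding a multiple of $2\pi$ on the upper side, we may extend $\varphi$ across the core with $\varphi'>0$.

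Let $b\geq0$ be a function supported near $[z_-,z_+]$ and positive on it. By Corollary \ref{toric}, replacing $\rho$ by $\rho+tb$, $t\in[0,1]$, gives an admissible path. It ends at a positive contact form. \QED

\section{Regular Jacobi structures and contact groupoids}

\subsection{Classification up to deformation}

\begin{theorem}\label{main}
Let $M$ be a closed connected oriented 3-manifold. Two regular elements of $\J$ are deformation equivalent if and only if their oriented plane fields are homotopic. Moreover, every homotopy class of plane fields contains a Poisson structure, a positive contact structure and a negative contact structure.
\end{theorem}

\proof A path in $\J$ gives a homotopy of plane fields. For the converse, by Theorem \ref{families}, it is enough to prove that each regular element of $\J$ is deformation equivalent to a positive contact structure. If its form $\omega$ is integrable, this is Theorem \ref{poisson}.

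Suppose that $\omega$ is a negative contact form. By Wood's theorem \cite{Wo}, $\ker\omega$ is homotopic to the kernel of an integrable form $\omega_0$. Theorem \ref{poisson}, applied with each of the two orientations of $M$, gives a positive and a negative contact form such that
$$\omega_+\sim\omega_0\sim\omega_- .$$
The kernels of $\omega$ and $\omega_-$ are homotopic. So, Theorem \ref{families} for the opposite orientation gives $\omega\sim\omega_-$, and hence $\omega\sim\omega_+$. The same construction proves the last assertion. \QED

\subsection{Integration of the deformations}

A Jacobi manifold $(M,\Lambda,E)$ has an associated Lie algebroid $T^\ast M\times\R$ \cite{KS}. If this algebroid is integrable, its source-simply connected groupoid is a contact groupoid which induces $(\Lambda,E)$ on the base \cite{CZ}. In particular, it is a Jacobi groupoid in the sense of \cite{IM}. As in \cite{CF,CZ}, the space of arrows is not required to be Hausdorff.

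\begin{theorem}\label{groupoids}
Let $(\Lambda_0,E_0)$ and $(\Lambda_1,E_1)$ be regular elements of $\J$ with homotopic plane fields and without spherical leaves. Then there exist a path $(\Lambda_t,E_t)$ in $\J$, $t\in\R$, which joins them, and a Lie groupoid ${\cal G}\rightrightarrows M\times\R$ with the following property. Each slice $M\times\{t\}$ is invariant, and the restriction of $\cal G$ to it is the source-simply connected contact groupoid of $(\Lambda_t,E_t)$.
\end{theorem}

\proof First, we will check that the path of Theorem \ref{main} can be chosen without spherical leaves. By Reeb's stability theorem, a foliation with a torus leaf has no spherical leaf.

Consider the deformation of the linear regions in the first step of Theorem \ref{poisson}. If there is a stack, its boundary tori remain leaves. If there is none, all the regions lie in tubes around closed transversals. The foliation then changes by an isotopy of the form $t\mapsto t+h(z)$ in the tubes, until the last instant, when torus leaves appear.

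In all the later steps, and in Proposition \ref{lutz}, every two-dimensional leaf is a torus or a leaf of a foliation which has torus leaves. Finally, the auxiliary foliation in the proof of Theorem \ref{main} may be replaced by the result of the first step. This proves the claim.

Reparametrize the path so that it is constant for $t\leq0$ and for $t\geq1$. The Lie algebroids of the structures $(\Lambda_t,E_t)$ form a Lie algebroid $A$ over $M\times\R$ whose orbits are the leaves in the slices. By the criterion of Crainic and Fernandes \cite{CF}, $A$ is integrable if all its monodromy groups are trivial. The monodromy group of an orbit $S$ is trivial if $\pi_2(S)=0$, and also if the anchor of $A_{|S}$ has a splitting which preserves brackets.

The two-dimensional leaves are orientable surfaces other than the sphere, so they have $\pi_2=0$. If $S$ is an open leaf, it is a contact manifold. In this case, the map
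$$\#_{(\Lambda_t,E_t)}:T^\ast S\times\R\to TS\times\R$$
is an isomorphism of Lie algebroids (see \cite{IM,KS}), and the subalgebroid $TS$ gives the required splitting. Thus, $A$ is integrable.

Let $\cal G$ be its source-simply connected groupoid. The restriction of $\cal G$ to a slice is source-simply connected and integrates the algebroid of $(\Lambda_t,E_t)$. By \cite{CZ}, it is the contact groupoid of this Jacobi structure. \QED

\begin{examples}
{\rm {\bf 1.-} {\em The 3-sphere}

Plane fields on $S^3$ are classified by their Hopf invariant. Thus, the deformation classes of regular Jacobi structures on $S^3$ are indexed by $\Z$. The class of the standard tight contact structure contains overtwisted structures of both signs and regular Poisson structures. By Theorem \ref{groupoids}, any two of their contact groupoids are slices of one Lie groupoid over $S^3\times\R$.

{\bf 2.-} {\em The 3-torus}

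For $n\geq1$ and $z\in\R/\Z$, the forms $dz+s\,e^{2\pi inz}$, $s\in[0,1]$, give an admissible path by Corollary \ref{toric}. For $s>0$, they define the standard family of tight contact structures on the 3-torus, and for $s=0$ they all reduce to $dz$. Theorem \ref{main} shows that the same deformation class contains every foliation and every contact structure homotopic to $\ker dz$.

{\bf 3.-} {\em The foliation by spheres}

The foliation of $S^2\times S^1$ by spheres cannot be approximated by contact structures \cite{ET}. Nevertheless, each Poisson structure with these leaves is deformation equivalent to a contact structure. The path first creates torus leaves around a closed transversal, and only afterwards leaves the space of foliations.}
\end{examples}

\begin{thebibliography}{99}
\small

\bibitem{Be} D. Bennequin, Entrelacements et \'equations de Pfaff, {\em Ast\'erisque} {\bf 107--108} (1983), 87--161.

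\bibitem{BM} M. Bertelson, G. Meigniez, Conformal symplectic structures, foliations and contact structures, arXiv:2107.08839.

\bibitem{Bo} J. Bowden, Contact structures, deformations and taut foliations, {\em Geom. Topol.} {\bf 20} (2016), 697--746.

\bibitem{CO} R. Cardona, C. Oms, Existence and classification of $b$-contact structures, arXiv:2207.12055.

\bibitem{CF} M. Crainic, R. L. Fernandes, Integrability of Lie brackets, {\em Ann. of Math.} {\bf 157} (2003), 575--620.

\bibitem{CZ} M. Crainic, C. Zhu, Integrability of Jacobi and Poisson structures, {\em Ann. Inst. Fourier} {\bf 57} (2007), 1181--1216.

\bibitem{DM} M. Datta, S. Mukherjee, On existence of regular Jacobi structures, arXiv:1301.5173.

\bibitem{DLM} P. Dazord, A. Lichnerowicz, Ch.-M. Marle, Structure locale des vari\'et\'es de Jacobi, {\em J. Math. Pures Appl.} {\bf 70} (1991), 101--152.

\bibitem{El} Y. Eliashberg, Classification of overtwisted contact structures on 3-manifolds, {\em Invent. Math.} {\bf 98} (1989), 623--637.

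\bibitem{ET} Y. Eliashberg, W. Thurston, {\em Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{Et} J. B. Etnyre, Contact structures on 3-manifolds are deformations of foliations, {\em Math. Res. Lett.} {\bf 14} (2007), 775--779.

\bibitem{EB} H. Eynard-Bontemps, On the connectedness of the space of codimension one foliations on a closed 3-manifold, {\em Invent. Math.} {\bf 204} (2016), 605--670.

\bibitem{Ge} H. Geiges, {\em An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.

\bibitem{IM} D. Iglesias-Ponte, J. C. Marrero, Jacobi groupoids and generalized Lie bialgebroids, {\em J. Geom. Phys.} {\bf 48} (2003), 385--425.

\bibitem{KS} Y. Kerbrat, Z. Souici-Benhammadi, Vari\'et\'es de Jacobi et groupo\"{\i}des de contact, {\em C. R. Acad. Sci. Paris} {\bf 317} (1993), 81--86.

\bibitem{Ki} A. Kirillov, Local Lie algebras, {\em Russian Math. Surveys} {\bf 31} (1976), 55--75.

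\bibitem{Ko} N. Kopell, Commuting diffeomorphisms, in {\em Global Analysis}, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970, 165--184.

\bibitem{LL} H. Lassoued, C. Laurent-Gengoux, Contact resolutions of singular Jacobi structures, arXiv:2306.06774.

\bibitem{Li} A. Lichnerowicz, Les vari\'et\'es de Jacobi et leurs alg\`ebres de Lie associ\'ees, {\em J. Math. Pures Appl.} {\bf 57} (1978), 453--488.

\bibitem{Mo} A. Mori, Reeb foliations on $S^5$ and contact 5-manifolds violating the Thurston-Bennequin inequality, arXiv:0906.3237.

\bibitem{No} S. P. Novikov, Topology of foliations, {\em Trans. Moscow Math. Soc.} {\bf 14} (1965), 268--304.

\bibitem{Sz} G. Szekeres, Regular iteration of real and complex functions, {\em Acta Math.} {\bf 100} (1958), 203--258.

\bibitem{Wo} J. W. Wood, Foliations on 3-manifolds, {\em Ann. of Math.} {\bf 89} (1969), 336--358.

\end{thebibliography}
\end{document}
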